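\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[british]{babel}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\EE{\mathbb{E}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cN{\mathcal{N}}
\def\dint{\mathrm{d}}
\def\one{\mathbf{1}}
\def\cl{\operatorname{cl}}
\def\diam{\operatorname{diam}}
\newcommand{\stir}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\allowdisplaybreaks

\title{A Mecke theorem for STIT tessellation processes\\
and the classification of regenerative cell divisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Mecke-type formula of Nagel, Nguyen, Th\"ale and Wei\ss{} is extended to
test functions of the entire space-time process, to any number of maximal
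polytopes and to all locally finite hyperplane measures on convex domains. It
is shown to characterise the STIT process. Moreover, all cell division
processes that satisfy such a formula with an unspecified intensity measure
are determined. The stationary ones are the STIT processes run with
subordinator clocks. As an application, the mean and the exact tail asymptotics
of the number of internal vertices are found for typical maximal polytopes of
every dimension.
\end{abstract}

\section{Introduction}

Random structures that grow in time have become a standard topic of stochastic
geometry, and repeated cell division is one of the simplest ways to produce
them. The best understood model of this kind is the STIT tessellation process
of Nagel and Wei\ss{} \cite{NW}. Every cell waits for an exponential time and is
then cut by a random hyperplane, after which its daughters continue
independently. The dividing facets are called maximal polytopes. They do not
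form a Poisson process, but they obey an identity that resembles the Mecke
equation
\begin{equation}\label{eq:poisson}
\EE\sum_{x\in\Gamma}g(\Gamma,x)=\int\EE\, g(\Gamma+\delta_x,x)\,\mu(\dint x).
\end{equation}
For a Poisson process $\Gamma$, equation \eqref{eq:poisson} holds for every
$g\ge0$ and every $\sigma$-finite intensity measure $\mu$. It has a version for
$n$-tuples of points, and it characterises the Poisson process, see
\cite{Mecke} and \cite[Chapter 4]{LP}.

For STIT processes only parts of this picture have been available. Nagel,
Nguyen, Th\"ale and Wei\ss{} \cite[Theorem 3.1]{NNTW} treat stationary processes
with bounded cells. Their test functions see one division and the later
evolution inside the divided cell. Georgii, Schreiber and Th\"ale
\cite[Theorem 3.1]{GST} cover a much larger class of interacting models, with
test functions that see the past of a division but not its future. Recently,
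Hug and Th\"ale \cite{HT} proved a spherical analogue of the first result, for
functions of a maximal polytope, its birth time and the trace of the process
on it. All three identities concern a single division, and none of them admits
the future outside the divided cell.

Our first result, Theorem \ref{thm:mecke}, is the full counterpart of the
Poisson theory. It allows arbitrary test functions, any number of divisions,
any convex domain and any locally finite hyperplane measure. It also contains
a converse: already the identity of \cite{NNTW} forces a process to be STIT.

That identity makes two assertions. It prescribes the rate at which cells
divide, and it says that the process starts afresh in both daughter cells. One
may ask whether the second assertion, which involves no parameter, suffices by
itself. The answer is negative, and Theorem \ref{thm:class} lists all
solutions. In the stationary case they are STIT processes whose cells measure
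their age by independent subordinators. The STIT processes are singled out
among them by linear growth of the surface density (Theorem \ref{thm:stat}).

Finally, the number of internal vertices was studied in \cite{NNTW} for maximal
segments. We use the multivariate formula to treat maximal polytopes of all
dimensions.

Section \ref{sec:prelim} introduces division processes and the insertion of a
division. Section \ref{sec:results} states the results and compares them with
earlier work, and Section \ref{sec:proofs} is devoted to the proofs. These do
not use the global construction on which \cite{NNTW} relies. We localise
instead at the first division of a window.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notation}

Fix $d\ge1$ and a non-empty open convex set $D\subset\RR^d$. Let $\cH$ be the
space of hyperplanes meeting $D$, with its usual locally compact topology, and
put $[B]=\{h\in\cH:h\cap B\ne\emptyset\}$. The open half-spaces bounded by $h$
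are $h^+$ and $h^-$, labelled in a measurable way, and $\ell_h$ is Lebesgue
measure on $h$.

A \emph{window} is the non-empty interior of a polytope contained in $D$. We
fix windows $W_n\uparrow D$. Every window lies in one of them. A
\emph{hyperplane measure} is a Borel measure $\Lambda$ on $\cH$ with
$\Lambda([W])<\infty$ for all windows $W$. Test functions are always
non-negative and measurable.

\subsection{Division processes}

Consider pairs $(p,s)$, where $p\subset D$ is a relatively open convex set of
dimension $d-1$ and $s>0$ is its birth time. Let $\cN$ consist of the sets $m$
of such pairs in which the sets $p$ are disjoint and only finitely many of them
meet a given window and are born before a given time. For $U\subset D$ open and
convex and $t>0$ put
\[
m\wedge U=\{(p\cap U,s):(p,s)\in m,\ p\cap U\neq\emptyset\},\qquad
m_{(+t)}=\{(p,s+t):(p,s)\in m\}.
\]
We identify convex sets with their closures for measurability purposes and
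regard $m\wedge W$ as a counting measure. The $\sigma$-field on $\cN$ is
generated by these restrictions to windows.

A \emph{local history} in a window $W$ is an element of $\cN$ obtained as
follows. At time $0$ the only cell is $W$. Each pair $(p,s)$ has the form
$(z\cap h,s)$, where $z$ is a cell present just before time $s$ and $h\in[z]$.
At time $s$ the cell $z$ is replaced by $z\cap h^+$ and $z\cap h^-$. Different
cells may be divided simultaneously. A \emph{history} is an $m\in\cN$ such that
$m\wedge W$ is a local history for every window $W$. Histories correspond
bijectively to consistent sequences of local histories in $W_1,W_2,\dots$. A
\emph{division process} $M$ is a random history. Its sets $p$ are the
\emph{maximal polytopes}, although they may be unbounded.

Let $y_{s-}(m)$ be the family of connected components of $D$ minus the maximal
polytopes born before time $s$. These \emph{cells} are open and convex, and
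their non-empty traces on $W$ are the cells of $m\wedge W$. Each $(p,s)\in m$
equals $(z\cap h,s)$ for a unique $z\in y_{s-}(m)$ and $h\in[z]$. We call
$e=(z,h,s)$ a \emph{division} and write $e\in m$. The space of all triples
$(z,h,s)$ with $z\subset D$ open and convex, $h\in[z]$ and $s>0$ is denoted by
$\cE$. The components of $e$ and $e_i$ are always called $(z,h,s)$ and
$(z_i,h_i,s_i)$.

\subsection{Division rules and the STIT process}

A \emph{division rule} is a measurable family $K=(K_W)$, indexed by the
windows, of sub-probability measures on $[W]\times(0,\infty)$. In the
\emph{local $K$-process} in $W$, a pair $(h,s)$ is drawn from $K_W$ and $W$ is
divided by $h$ at age $s$. With the remaining probability $W$ is never divided.
The two daughters are windows again, and they continue independently by the
same rule. We say that $K$ \emph{generates} $M$ if $M\wedge W$ is distributed as
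the local $K$-process for every window $W$.

The \emph{STIT process driven by} a hyperplane measure $\Lambda$ is the process
generated by
\begin{equation}\label{eq:stit}
K_W(\dint h,\dint s)=\one\{h\in[W]\}\,\mathrm e^{-s\Lambda([W])}\,
\Lambda(\dint h)\,\dint s .
\end{equation}
For $D=\RR^d$ and non-atomic $\Lambda$ its existence is known \cite{NW,ST}. The
general case is contained in Lemma \ref{lem:exist}. In a window it is the
Markov jump process in which each cell $z$ is divided by $h\in[z]$ at rate
$\Lambda(\dint h)$. Accordingly, for a history $m$ we define a measure
$\kappa(m;\cdot)$ on $\cE$ by
\[
\int f(e)\,\kappa(m;\dint e)=\int_0^\infty\sum_{z\in y_{s-}(m)}\int_{[z]}
f(z,h,s)\,\Lambda(\dint h)\,\dint s .
\]

\subsection{Insertion of a division}

For $e\in\cE$ and histories $m^+,m^-$ let
\[
J(e;m^+,m^-)=\{(z\cap h,s)\}\cup\big(m^+_{(+s)}\wedge(z\cap h^+)\big)
\cup\big(m^-_{(+s)}\wedge(z\cap h^-)\big).
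\]
If $m$ is a history with $z\in y_{s-}(m)$, then
\[
I(m;e;m^+,m^-)=\{(p,u)\in m:p\cap z=\emptyset\}\cup J(e;m^+,m^-)
\]
is again a history. It agrees with $m$ before time $s$, and outside $z$ at all
times. Its restriction to $z$ is $J(e;m^+,m^-)$. The operation $I$ will play the
role of adding a point in \eqref{eq:poisson}.

If $z\cap h$ meets the window $W$, we write $e\wedge W=(z\cap W,h,s)$. In this
case restricting $I$ or $J$ to $W$ amounts to restricting all their arguments
to $W$.

\section{Results}\label{sec:results}

Throughout, $M^+,M^-,M_1^+,M_1^-,\dots$ are independent copies of the division
process $M$ under consideration, and they are independent of $M$.

\subsection{A Mecke theorem for STIT tessellations}

\begin{theorem}\label{thm:mecke}
Let $\Lambda$ be a hyperplane measure and $M$ a division process in $D$. The
following are equivalent.
\begin{itemize}
\item[(a)] $M$ is the STIT process driven by $\Lambda$.
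\item[(b)] For all test functions $g$ on $\cN\times\cE$,
\begin{equation}\label{eq:full}
\EE\sum_{e\in M}g(M,e)=\EE\int g\big(I(M;e;M^+,M^-),e\big)\,\kappa(M;\dint e).
\end{equation}
\item[(c)] For all $n\ge1$ and all test functions $g$ on $\cN\times\cE^n$,
\begin{equation}\label{eq:multi}
\begin{split}
&\EE\sum_{\substack{e_1,\dots,e_n\in M\\ s_1<\dots<s_n}}g(M,e_1,\dots,e_n)\\
&\quad=\EE\int\!\cdots\!\int\one\{s_1<\dots<s_n\}\,g(M^{(n)},e_1,\dots,e_n)\,
\kappa(M^{(n-1)};\dint e_n)\cdots\kappa(M^{(0)};\dint e_1),
\end{split}
\end{equation}
where $M^{(0)}=M$ and $M^{(i)}=I(M^{(i-1)};e_i;M_i^+,M_i^-)$.
\item[(d)] For all test functions $g$ on $\cN\times\cE$,
\begin{equation}\label{eq:local}
\EE\sum_{e\in M}g(M\wedge z,e)=\EE\int g\big(J(e;M^+,M^-),e\big)\,
\kappa(M;\dint e).
\end{equation}
\end{itemize}
\end{theorem}

Theorem 3.1 of \cite{NNTW} is the implication (a)$\Rightarrow$(d) for $D=\RR^d$
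and a translation invariant $\Lambda$ that produces bounded cells. If $g$
depends only on the past of $e$, then \eqref{eq:full} is the STIT case of
\cite[Theorem 3.1]{GST}. The interacting models of that paper are not treated
here. The spherical process of \cite{HT} is obtained by taking $D=\RR^{d+1}$ and
a finite measure on hyperplanes through the origin, and intersecting the cells
with the unit sphere. Hyperbolic space is covered by taking for $D$ the Klein
model.

The converse assumes neither stationarity nor a Markov property. The
independence of $M^+$ and $M^-$ is essential. Indeed, by \eqref{eq:poisson} a
space-time Poisson hyperplane process, viewed as a division process, satisfies
\eqref{eq:local} with $M^+=M^-$.

If the divided cell is specified by one of its points, the random measures
$\kappa$ disappear and the formula takes exactly the Poisson form. For
$w_i=(x_i,h_i,s_i)$ with $x_i\in h_i\cap D$, let $M[w_1,\dots,w_n]$ arise from
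$M$ by $n$ insertions, carried out in chronological order. The one belonging to
$w_i$ divides, by $h_i$ and at time $s_i$, the cell that then contains $x_i$.

\begin{corollary}\label{cor:points}
Let $M$ be the STIT process driven by a hyperplane measure $\Lambda$ without
atoms, and put
$\mu(\dint(x,h,s))=\one\{x\in D\}\,\ell_h(\dint x)\Lambda(\dint h)\dint s$.
Then, with ${\bf w}=(w_1,\dots,w_n)$,
\[
\EE\sum_{\substack{e_1,\dots,e_n\in M\\ \text{\rm distinct}}}
\int_{z_1\cap h_1}\!\!\cdots\int_{z_n\cap h_n}g(M,{\bf w})\,
\ell_{h_n}(\dint x_n)\cdots\ell_{h_1}(\dint x_1)
=\int\EE\,g(M[{\bf w}],{\bf w})\,\mu^{\otimes n}(\dint{\bf w}).
\]
\end{corollary}

In particular, the surface measures of distinct maximal polytopes have the same
mixed moments of all orders as those of distinct Poisson hyperplanes. Moments of
second order were studied by martingale methods in \cite{ST2}.

\subsection{Regenerative division processes}

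We now drop the requirement on the division rate. Call $M$ \emph{regenerative}
if there is some measure $C$ on $\cE$ such that, for all test functions $g$,
\begin{equation}\label{eq:regen}
\EE\sum_{e\in M}g(M\wedge z,e)=\int\EE\,g\big(J(e;M^+,M^-),e\big)\,C(\dint e).
\end{equation}
Necessarily $C$ is the intensity measure of the divisions of $M$.

Let $\overline\cH=\cH\cup\{\partial\}$ be the one-point compactification of
$\cH$. Consider a number $b\ge0$ and a measure $\nu(\dint h,\dint\Delta)$ on
$\overline\cH\times[0,\infty]$ without mass at $(\partial,0)$ such that
\[
\int\min\{1,\Delta\}\,\dint\nu<\infty,\qquad
\nu([W]\times[0,\infty])<\infty\quad\text{for all windows }W .
\]
For $\lambda>0$ and Borel sets $B\subset\cH$ put
\[
\psi(\lambda)=b\lambda+\int(1-\mathrm e^{-\lambda\Delta})\,\dint\nu,\qquad
\nu_\lambda(B)=\int_{B\times[0,\infty)}\mathrm e^{-\lambda\Delta}\,\dint\nu .
\]
We call $(b,\nu)$ \emph{admissible} if, in addition, $\psi(1)>0$ and $\psi$ is
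unbounded whenever $\nu(\cH\times\{0\})>0$.

An admissible pair defines a division rule. A cell $z$ is given a Poisson
process of points $(u,h,\Delta)$, $u>0$, with intensity measure
$\dint u\otimes\nu$. Let $u_z$ be the first $u$ whose mark $h$ lies in $[z]$.
Then $z$ is divided by this hyperplane at age
\[
b\,u_z+\sum_{u\le u_z}\Delta .
\]
It is never divided if there is no such point or if this age is infinite. The
STIT rule is the case $b=1$, $\nu=\Lambda\otimes\delta_0$.

\begin{theorem}\label{thm:class}
The rule of every admissible pair generates a regenerative division process in
$D$. Conversely, every regenerative division process in $D$ is generated by the
rule of an admissible pair.
\end{theorem}

Under stationarity the list becomes much shorter. Let $\sigma$ be a strictly
increasing subordinator, possibly killed, with Laplace exponent $\psi$. The
\emph{subordinated STIT process} with parameters $\Lambda$ and $\sigma$ is
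obtained from \eqref{eq:stit} by replacing the exponential lifetime $\zeta$ of a
cell by $\sigma(\zeta)$, where each cell uses its own independent copy of
$\sigma$. This is the case $\nu=\Lambda\otimes\delta_0+\delta_\partial\otimes\Pi$,
where $b$ is the drift of $\sigma$ and $\Pi$ its L\'evy measure, with the
killing rate placed at $\infty$. For a stationary process in $\RR^d$ let $S(t)$
be the expected total $(d-1)$-volume inside $(0,1)^d$ of the maximal polytopes
born up to time $t$.

\begin{theorem}\label{thm:stat}
Let $M$ be a stationary division process in $\RR^d$ that is not almost surely
empty.
\begin{itemize}
\item[(a)] $M$ is regenerative if and only if it is a subordinated STIT process
with translation invariant $\Lambda$. In this case \eqref{eq:regen} holds with
\begin{equation}\label{eq:C}
\int f\,\dint C=\EE\int f(z,h,\sigma(u))\,\one\{\sigma(u)<\infty\}\,
\kappa\big(M^0;\dint(z,h,u)\big),
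\end{equation}
where $M^0$ is a STIT process driven by $\Lambda$ and independent of $\sigma$.
\item[(b)] $M$ is a STIT process if and only if it is regenerative and $S(t)$ is
proportional to $t$.
\end{itemize}
\end{theorem}

The condition on $S$ cannot be omitted, since $\psi(\lambda)=\lambda^\alpha$
with $0<\alpha<1$ gives a regenerative process with $S(t)$ proportional to
$t^\alpha$. The same time change is familiar from the fractional Poisson process
\cite{MNV}.

The closest earlier result is due to Nagel and Biehler \cite{NB}. They showed
that, in a wide class of rules with exponential lifetimes, only the STIT rules
are spatially consistent. By Lemma \ref{lem:regen} below, Theorem
\ref{thm:class} determines all spatially consistent rules, whatever their
lifetime distributions.

\subsection{The number of internal vertices of maximal polytopes}

Let $d\ge2$ and $D=\RR^d$. Assume that $\Lambda$ is translation invariant and
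that no line is parallel to all hyperplanes in its support. Fix $t>0$,
$k\in\{1,\dots,d-1\}$ and $j\in\{0,\dots,k\}$, and consider the closed maximal
polytopes of the STIT process born up to time $t$. Their $k$-faces are the
\emph{maximal $k$-polytopes}. An \emph{internal vertex} of such a face $q$ is a
point of its relative interior that lies in $d$ of the closed maximal polytopes.

Let $N_{k,j}$ be the number of internal vertices of the typical $V_j$-weighted
maximal $k$-polytope, where $V_j$ is the $j$th intrinsic volume. That is,
$\PP(N_{k,j}=n)$ is proportional to
\[
\EE\sum_q V_j(q)\,\one\{\text{$q$ has its circumcentre in $[0,1]^d$ and has $n$
internal vertices}\}.
\]
Write $X_s$ for the Poisson hyperplane tessellation with intensity measure
$s\Lambda$, and $Z$ for the typical $V_j$-weighted $k$-face of $X_1$. For a
$k$-flat $L$, let $\gamma(L)$ be the vertex intensity of the section
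$X_1\cap L$. The unsigned Stirling numbers of the first kind are denoted by
$\stir{d}{i}$.

\begin{theorem}\label{thm:vertices}
\begin{itemize}
\item[(a)] For all $\Lambda$ and $t$ as above,
\[
\EE N_{k,0}=\binom{d-1}{k}^{-1}\sum_{i=d-k}^{d}\stir{d}{i}.
\]
\item[(b)] With $\Theta=\frac{d!}{(d-k)!}\,\gamma(\operatorname{aff}Z)\,V_k(Z)$,
\[
\lim_{n\to\infty}n^{(d-j)/k}\,\PP(N_{k,j}>n)=\EE\,\Theta^{(d-j)/k}\in(0,\infty).
\]
In particular, the moment of $N_{k,j}$ of order $\rho>0$ is finite if and only
if $\rho<(d-j)/k$.
\end{itemize}
\end{theorem}

For $k=1$, part (a) returns the value $(d^2-d+2)/(2d-2)$ found in \cite{NNTW},
and the limit in (b) equals $d^{d-j}d!$. For $k=d-1$ the mean is $d!$. Mean
values in dimension three are studied in \cite{TW}, and the distribution for the
typical maximal polygon is asked for in \cite{TWN}. Part (b) shows that its tail
has order $n^{-3/2}$, so its variance is infinite. For $k\ge2$ we do not obtain
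closed expressions for the individual probabilities.

\section{Proofs}\label{sec:proofs}

\subsection{Essential ingredients}

For a window $V$ let
\[
A_V=\{(z,h,s)\in\cE:V\subset z,\ h\in[V]\}.
\]
A history has at most one division in $A_V$, namely the first one that cuts $V$.
For a division process we denote its hyperplane and time by $h_V$ and $\tau_V$,
with $\tau_V=\infty$ if there is none.

\begin{lemma}\label{lem:local}
Consider two measures on $\cN\times\cE$ that are finite on every set
$\cN\times A_V$. Suppose that, for all windows $V\subset W$, their restrictions
to $\cN\times A_V$ have the same image under
$(m,e)\mapsto(m\wedge W,e\wedge W)$. Then the measures are equal.
\end{lemma}

\begin{proof}
The maps belonging to $W=W_n\supset V$ induce an increasing sequence of
$\sigma$-fields that generates the $\sigma$-field of $\cN\times A_V$. So the
measures agree on $\cN\times A_V$. As $V$ runs through the windows that are boxes
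with rational corners, the sets $A_V$ cover $\cE$.
\end{proof}

For a division rule $K$ and $\lambda>0$ write
\[
\widehat K_W(\lambda;B)=\int_{B\times(0,\infty)}\mathrm e^{-\lambda s}\,
K_W(\dint h,\dint s),\qquad \varphi_W(\lambda)=\widehat K_W(\lambda;[W]).
\]
Since lifetimes are positive, $\varphi_W(\lambda)<1$ and
$\varphi_W(\lambda)\to0$ as $\lambda\to\infty$.

\begin{lemma}\label{lem:exist}
Suppose that for every $\lambda>1$ there is a hyperplane measure $L_\lambda$ with
\begin{equation}\label{eq:L}
\widehat K_W(\lambda;B)=\frac{L_\lambda(B\cap[W])}{1+L_\lambda([W])}
\qquad\text{for all windows }W .
\end{equation}
Then $K$ generates a division process, which is unique in distribution.
\end{lemma}

\begin{proof}
Fix a window $U$ and $\lambda>1$ with $\varphi:=\varphi_U(\lambda)<1/2$. By
\eqref{eq:L}, $\varphi_W(\lambda)\le\varphi$ for all windows $W\subset U$. In the
local $K$-process in such a window, the expected sum of
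$\mathrm e^{-\lambda s}$ over the divisions of the $n$th generation is at most
$2^{n-1}\varphi^n$. This is summable, so there is no explosion. Let $P_W$ be the
law of the resulting local history. For $V\subset W\subset U$, let $Q_{W,V}$ be
the law of its restriction to $V$.

It follows from \eqref{eq:L} that, for all $\lambda'>1$ and $B\subset[V]$,
\begin{equation}\label{eq:renewal}
\widehat K_V(\lambda';B)=\widehat K_W(\lambda';B)
+\widehat K_W(\lambda';[W]\setminus[V])\,\widehat K_V(\lambda';B).
\end{equation}
By the uniqueness theorem for Laplace transforms, $P_V$ can therefore be sampled
as follows. Draw $(h,s)$ from $K_W$, and leave $V$ undivided if no pair is drawn.
If $h\in[V]$, divide $V$ at time $s$ and continue independently with the laws
$P_{V\cap h^\pm}$. If $h\notin[V]$, start a process with law $P_V$ at time $s$.
The law $Q_{W,V}$ obeys the same recursion, with $Q_{W\cap h^\pm,V\cap h^\pm}$ in
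the first case and $Q_{W',V}$ in the second. Here $W'$ is the daughter of $W$
that contains $V$.

Let $\delta_t(W,V)\in[0,1]$ be the total variation distance between $Q_{W,V}$ and
$P_V$ on the time interval $(0,t]$, and let $\delta_t=0$ for $t\le0$. Comparing
the two recursions gives
\[
\delta_t(W,V)\le\int_{h\in[V]}\sum_{\pm}\delta_{t-s}(W\cap h^\pm,V\cap h^\pm)\,
\dint K_W+\int_{h\notin[V]}\delta_{t-s}(W',V)\,\dint K_W .
\]
Hence the finite number
$\delta=\sup_{V\subset W\subset U}\int_0^\infty\mathrm e^{-\lambda t}
\delta_t(W,V)\,\dint t$
satisfies $\delta\le2\varphi\delta$. So $\delta=0$ and $Q_{W,V}=P_V$. Kolmogorov's
extension theorem, applied to the laws $P_{W_n}$, completes the proof.
\end{proof}

The rule \eqref{eq:stit} satisfies \eqref{eq:L} with $L_\lambda=\Lambda/\lambda$.

\begin{lemma}\label{lem:regen}
A division process $M$ is regenerative if and only if it is generated by a
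division rule $K$. In this case $K_W$ is the law of $(h_W,\tau_W)$ on
$\{\tau_W<\infty\}$, and it is also the $(h,s)$-marginal of the restriction of
$C$ to $A_W$.
\end{lemma}

\begin{proof}
Assume \eqref{eq:regen} and choose
$g(m,e)=\one\{e\in A_W\}f(m\wedge W,h,s)$. Let $K_W$ be the $(h,s)$-marginal of
$C$ on $A_W$. We obtain
\[
\EE\big[f(M\wedge W,h_W,\tau_W)\one\{\tau_W<\infty\}\big]
=\int\EE f\big(J((W,h,s);M^+,M^-),h,s\big)\,K_W(\dint h,\dint s).
\]
Thus the first division of $W$ has law $K_W$. Given this division, the histories
in the two daughters are independent time-shifted copies of
$M\wedge(W\cap h^\pm)$. This holds for all windows, so it can be iterated. For
every $n$, the first $n$ generations of $M\wedge W$ are therefore distributed as
in the local $K$-process. Hence $K$ generates $M$.

Conversely, let $K$ generate $M$, and let $C$ be the intensity measure of the
divisions of $M$. Both sides of \eqref{eq:regen} define measures with mass at
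most one on $\cN\times A_V$. By Lemma \ref{lem:local} it suffices to prove
\eqref{eq:regen} for $M\wedge W$ and the intensity measure of its divisions.
Label the cells of $M\wedge W$ by finite words in $\{+,-\}$. Given that the cell
with a fixed label undergoes the division $(z,h,s)$, its daughters carry
independent local $K$-processes started at time $s$. These have the laws of
$M^\pm_{(+s)}\wedge(z\cap h^\pm)$. Summing over the labels gives the claim.
\end{proof}

\subsection{Proof of Theorem \ref{thm:mecke} and Corollary \ref{cor:points}}

\emph{(a)$\Rightarrow$(b).} The left side of \eqref{eq:full} gives mass at most
one to $\cN\times A_V$. The right side gives it mass
$\Lambda([V])\int_0^\infty\PP(\tau_V\ge s)\,\dint s\le1$. Insertion commutes with
restriction, so by Lemma \ref{lem:local} we may replace $M$ by $M\wedge W$. This
is a non-explosive jump process whose divisions have compensator
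$\kappa(M;\cdot)$. Such a use of the jump structure goes back to \cite{ST}; see
also the second proof of the spherical formula in \cite{HT}.

Write $M_{<s}$ for the part of $M$ born before time $s$. For $e=(z,h,s)$ with
$z\in y_{s-}(M)$, define a random history in three steps. Start from $M_{<s}$,
perform the division $e$, and from time $s$ on run independent local STIT
processes in all cells then present. Let $G(M_{<s},e)$ be the conditional
expectation of $g(\cdot,e)$ at this history, given $M_{<s}$. The function $G$ is
predictable. The strong Markov property at the successive jump times and the
compensation formula \cite{LB} give
\[
\EE\sum_{e\in M}g(M,e)=\EE\sum_{e\in M}G(M_{<s},e)
=\EE\int G(M_{<s},e)\,\kappa(M;\dint e).
\]
Now fix $s$. Almost surely no division occurs at time $s$. Given $M_{<s}$, the
cells other than $z$ carry independent local STIT processes from time $s$ on. The
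copies $M^\pm$ supply two further independent ones in $z\cap h^\pm$. Therefore
\[
G(M_{<s},e)=\EE\big[g(I(M;e;M^+,M^-),e)\mid M_{<s}\big].
\]
The family $y_{s-}(M)$ is determined by $M_{<s}$, so Tonelli's theorem yields
\eqref{eq:full}.

\emph{(b)$\Rightarrow$(c).} We use induction on $n$. Apply \eqref{eq:full} to the
sum over the youngest division $e_n$, treating the sum over $e_1,\dots,e_{n-1}$
as part of the test function. An insertion at time $s_n$ does not change the
earlier divisions. Hence the left side of \eqref{eq:multi} equals the left side
of the formula of order $n-1$ for
\[
\tilde g(m,e_1,\dots,e_{n-1})=\EE\int\one\{s_n>s_{n-1}\}\,
g\big(I(m;e_n;M_n^+,M_n^-),e_1,\dots,e_n\big)\,\kappa(m;\dint e_n).
\]
The induction hypothesis applied to $\tilde g$ gives \eqref{eq:multi}.

\emph{(c)$\Rightarrow$(d).} Take $n=1$ and use
$I(M;e;M^+,M^-)\wedge z=J(e;M^+,M^-)$.

\emph{(d)$\Rightarrow$(a).} The process is regenerative with
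$C=\EE\kappa(M;\cdot)$. The window $W$ lies in a cell of $y_{s-}(M)$ if and only
if $\tau_W\ge s$. By Lemma \ref{lem:regen}, $M$ is thus generated by
\[
K_W(\dint h,\dint s)=\one\{h\in[W]\}\,\PP(\tau_W\ge s)\,\Lambda(\dint h)\,\dint s,
\]
and $K_W$ is the law of $(h_W,\tau_W)$. Consequently
\[
\PP(\tau_W>t)=1-\Lambda([W])\int_0^t\PP(\tau_W>s)\,\dint s .
\]
It follows that $\PP(\tau_W>t)=\mathrm e^{-t\Lambda([W])}$, so $K$ is the rule
\eqref{eq:stit}.\qed

\medskip
To prove Corollary \ref{cor:points}, note first that the birth times of a STIT
process are almost surely distinct. So the sum splits according to the $n!$
chronological orders, and \eqref{eq:multi} applies to each part. A history $m$
uses only countably many hyperplanes, and these form a $\Lambda$-null set. For
any other $h$, the disjoint sets $z\cap h$ with $z\in y_{s-}(m)$ cover $h\cap D$
up to an $\ell_h$-null set. Hence each sum over $z_i$ combines with the integral
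over $z_i\cap h_i$ to an integral over $h_i\cap D$, in which $z_i$ is the cell
containing $x_i$.\qed

\subsection{Proof of Theorem \ref{thm:class}}

\emph{Sufficiency.} Let $(b,\nu)$ be admissible and put
$c=\nu([W]\times[0,\infty])$. The points whose mark $h$ lies in $[W]$ arrive at
rate $c$, independently of the other points. The other points and the drift form
a subordinator with Laplace exponent $\psi(\lambda)-c+\nu_\lambda([W])$. For
$B\subset[W]$ we thus have
\begin{equation}\label{eq:pair}
\widehat K_W(\lambda;B)=\nu_\lambda(B)\int_0^\infty\mathrm e^{-cu}\,
\mathrm e^{-u(\psi(\lambda)-c+\nu_\lambda([W]))}\,\dint u
=\frac{\nu_\lambda(B)}{\psi(\lambda)+\nu_\lambda([W])}.
\end{equation}
By admissibility this tends to $0$ as $\lambda\to\infty$, so lifetimes are
positive. Now \eqref{eq:L} holds with $L_\lambda=\nu_\lambda/\psi(\lambda)$, and
Lemmas \ref{lem:exist} and \ref{lem:regen} apply.

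\emph{Necessity, first step.} Let $M$ be regenerative, with rule $K$, and let
$V\subset W$ be windows. If the first division of $W$ cuts $V$, it is also the
first division of $V$. Otherwise $V$ lies in one daughter of $W$, and $M\wedge V$
starts afresh. Hence \eqref{eq:renewal} holds for all $\lambda'>0$.

Fix $\lambda>0$ and put $x=\widehat K_W(\lambda;[W]\setminus[V])$. Then
$(1-x)\widehat K_V(\lambda;B)=\widehat K_W(\lambda;B)$ for $B\subset[V]$. The
choice $B=[V]$ gives $(1-x)(1-\varphi_V(\lambda))=1-\varphi_W(\lambda)$. Dividing
these two equations, we get
\[
\frac{\widehat K_V(\lambda;B)}{1-\varphi_V(\lambda)}
=\frac{\widehat K_W(\lambda;B)}{1-\varphi_W(\lambda)},\qquad B\subset[V].
\]
So there is a hyperplane measure $L_\lambda$ that equals
$\widehat K_W(\lambda;\cdot)/(1-\varphi_W(\lambda))$ on $[W]$ for every $W$. It
satisfies \eqref{eq:L}.

\emph{Necessity, second step.} We adapt the classical compactness proof of the
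L\'evy--Khintchine formula. Regard the law of $(h_{W_n},\tau_{W_n})$ as a measure
on the compact space $\overline\cH\times[0,\infty]$, with the event
$\tau_{W_n}=\infty$ placed at $(\partial,\infty)$. Let $\nu^n$ be this law divided
by $1-\varphi_{W_n}(1)$, and put
\[
\psi_n(\lambda)=\int(1-\mathrm e^{-\lambda\Delta})\,\dint\nu^n
=\frac{1-\varphi_{W_n}(\lambda)}{1-\varphi_{W_n}(1)}.
\]
By the first step,
\begin{equation}\label{eq:prelimit}
\int_{B\times[0,\infty)}\mathrm e^{-\lambda\Delta}\,\dint\nu^n
=\psi_n(\lambda)\,L_\lambda(B\cap[W_n]),\qquad B\subset\cH .
\end{equation}
Since $\psi_n(1)=1$, the measures $(1-\mathrm e^{-\Delta})\nu^n$ are probability
measures. Moreover, the $\cH$-marginals of $\mathrm e^{-\Delta}\nu^n$ are bounded
by $L_1$. Along a subsequence we therefore have
\[
(1-\mathrm e^{-\Delta})\nu^n\to\varrho\ \text{ weakly on }
\overline\cH\times[0,\infty],\qquad
\mathrm e^{-\Delta}\nu^n\to\eta\ \text{ vaguely on }\cH\times[0,\infty].
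\]
Define $b=\varrho(\overline\cH\times\{0\})$. Let
$\nu=(1-\mathrm e^{-\Delta})^{-1}\varrho$ on $\{\Delta>0\}$, let $\nu=\eta$ on
$\cH\times\{0\}$, and give no mass to $(\partial,0)$. Testing with compactly
supported functions on $\cH\times(0,\infty)$ shows that
$\eta=\mathrm e^{-\Delta}\nu$ there, and hence on $\cH\times[0,\infty)$. The two
finiteness conditions on $\nu$ follow because $\varrho$ is finite and $\eta$ is
locally finite.

The function $(1-\mathrm e^{-\lambda\Delta})/(1-\mathrm e^{-\Delta})$ is
continuous on $[0,\infty]$ if it is given the value $\lambda$ at $0$. Thus
$\psi_n(\lambda)\to\psi(\lambda)$, and $\psi(1)=1$. Let $\lambda>1$ and let $f$ be
continuous with compact support in $\cH$. Then
$f(h)\mathrm e^{-(\lambda-1)\Delta}$ is continuous with compact support in
$\cH\times[0,\infty]$, and it vanishes at $\Delta=\infty$. Passing to the limit in
\eqref{eq:prelimit} gives
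\begin{equation}\label{eq:nuL}
\nu_\lambda=\psi(\lambda)L_\lambda,\qquad\lambda>1 .
\end{equation}
By \eqref{eq:L}, $\widehat K_W(\lambda;\cdot)$ is therefore given by the last
expression in \eqref{eq:pair} for $\lambda>1$. Since $\varphi_W(\lambda)\to0$ and
$\nu_\lambda([W])\ge\nu([W]\times\{0\})$, the function $\psi$ is unbounded if
$\nu(\cH\times\{0\})>0$. So $(b,\nu)$ is admissible, and $K$ is its rule by the
uniqueness theorem for Laplace transforms.\qed

\subsection{Proof of Theorem \ref{thm:stat}}

(a) Subordinated STIT processes are regenerative by Theorem \ref{thm:class}.
Conversely, let $M$ be stationary and regenerative. The measures $L_\lambda$ are
determined by the law of $M$, so they are translation invariant. By
\eqref{eq:nuL}, so is
\[
\nu_2-\nu_3=\int(\mathrm e^{-2\Delta}-\mathrm e^{-3\Delta})\,
\nu(\,\cdot\times\dint\Delta).
\]
This measure is finite, because $\int\min\{1,\Delta\}\,\dint\nu<\infty$. A finite
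translation invariant measure on $\cH$ is zero. Hence
$\nu(\cH\times(0,\infty))=0$, and $\nu_\lambda=\Lambda:=\nu(\,\cdot\times\{0\})$
for all $\lambda$.

The measure $\Lambda$ is translation invariant. It is non-zero because $M$ is not
almost surely empty. So $\psi$ is unbounded, and it is the Laplace exponent of a
strictly increasing, possibly killed subordinator $\sigma$. Now \eqref{eq:pair}
reads
\[
\widehat K_W(\lambda;B)=\frac{\Lambda(B)}{\psi(\lambda)+\Lambda([W])},
\]
which is the rule of the subordinated STIT process.

In a window, $M$ is obtained from $M^0$ by transforming the lifetimes with
independent copies of $\sigma$. The time of a division is the sum of the
lifetimes along its ancestral line. Given $M^0$, a division at time $u$ is
therefore moved to a time distributed as $\sigma(u)$. Together with Theorem
\ref{thm:mecke} this proves \eqref{eq:C} in windows. The localisation of Lemma
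\ref{lem:local} extends it to $\RR^d$.

(b) Let $M$ be regenerative and put
$c=\int\ell_h(h\cap(0,1)^d)\,\Lambda(\dint h)\in(0,\infty)$. By \eqref{eq:C} and
Corollary \ref{cor:points},
\[
S(t)=c\int_0^\infty\PP(\sigma(u)\le t)\,\dint u,\qquad\text{so that}\qquad
\int\mathrm e^{-\lambda t}\,\dint S(t)=\frac{c}{\psi(\lambda)} .
\]
Thus $S$ is linear if and only if $\psi(\lambda)=b\lambda$. In that case $M$ is
the STIT process driven by $\Lambda/b$. Conversely, a STIT process is
regenerative by Theorem \ref{thm:mecke}. Its measures $L_\lambda$ are
proportional to $1/\lambda$, so $\psi$ is linear.\qed

\subsection{Proof of Theorem \ref{thm:vertices}}

By scaling we may assume $t=1$. Put $r=d-k$. We use two known facts about STIT
tessellations.
\begin{itemize}
\item The cells at time $s$ have the same intensity measure as the cells of $X_s$
\cite[Theorem 1]{ST}.
\item The union of the cell boundaries at time $1$ is mixing under translations
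\cite{LR}.
\end{itemize}

\paragraph{Transversality.}
Fix a flat $F$. By translation invariance, for $\Lambda^{\otimes n}$-almost all
$(h_1,\dots,h_n)$ the set $F\cap h_1\cap\dots\cap h_n$ is empty or has dimension
$\dim F-n$. By \eqref{eq:multi}, the same holds almost surely for the hyperplanes
of any $n$ distinct divisions taken from finitely many independent copies of $M$.
We refer to this as transversality.

\paragraph{A representation of $N_{k,j}$.}
Let $L$ be a $k$-flat and ${\bf a}\in[0,1]^{r+1}$. Take $r+1$ independent copies
of $M$, and keep from the $i$th copy the closed maximal polytopes born up to time
$a_i$. Let $\xi_{L,{\bf a}}$ be the stationary point process of those points of
$L$ that lie in $k$ of these polytopes. We claim that
\begin{equation}\label{eq:rep}
N_{k,j}\overset{D}{=}\xi_{L,{\bf a}}(Z/\beta_r),\qquad
L=\operatorname{aff}(Z/\beta_r),\quad
{\bf a}=(1-\beta_1,\dots,1-\beta_{r-1},1-\beta_r,1-\beta_r).
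\end{equation}
Here $Z$, $(\beta_1,\dots,\beta_r)$ and the $r+1$ copies are independent, and
$(\beta_1,\dots,\beta_r)$ has density
\begin{equation}\label{eq:beta}
(d-j)(r-1)!\,s_r^{k-j}\,\one\{0<s_1<\dots<s_r<1\}.
\end{equation}
This is in substance a combination of \cite[Proposition 3.2 and Theorem 3.5]{NNTW}
with \cite{ST}. We derive it directly from \eqref{eq:multi}.

By transversality, the maximal $k$-polytopes correspond bijectively to the chains
$e_1,\dots,e_r\in M$ with the following properties: $s_1<\dots<s_r\le1$, there are
signs $\varepsilon_i$ with $z_{i+1}\subset z_i\cap h_i^{\varepsilon_i}$, and
$L=h_1\cap\dots\cap h_r$ meets $\cl z_r$. The face belonging to a chain is
$q=L\cap\cl z_r$.

Fix the signs and apply \eqref{eq:multi} with $n=r$. On the right side, $z_1$ is a
cell of $M$ at time $s_1$, and
\[
z_{i+1}=z_i\cap h_i^{\varepsilon_i}\cap z'_{i+1},
\]
where $z'_{i+1}$ is a cell of $M_i^{\varepsilon_i}$ at time $s_{i+1}-s_i$. Put
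$O=z_1\cap z_2'\cap\dots\cap z_r'$. By transversality with $F=L$, the chain
defines a face if and only if $O\cap L\ne\emptyset$. In that case $O\cap L$ is the
relative interior of $q$.

The $r$ inserted polytopes contain $q$ in their closures, and they cut $O$ into
$r+1$ wedges. These wedges are filled by
\[
M_1^{-\varepsilon_1},\dots,M_{r-1}^{-\varepsilon_{r-1}},M_r^+,M_r^-,
\quad\text{started at the times}\quad s_1,\dots,s_{r-1},s_r,s_r .
\]
No other maximal polytope meets $O$. If the closure of a polytope of one of these
copies contains a point of $O\cap L$, then by transversality so does the closure
of its part inside the corresponding wedge. Hence $q$ has
$\xi_{L,{\bf a}}(O\cap L)$ internal vertices, with $s_i$ in place of $\beta_i$ in
${\bf a}$. The copies that define $\xi_{L,{\bf a}}$ are independent of those that
define $O$.

The sets $O$ are the cells of an overlay of $r$ independent STIT tessellations
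whose times add up to $s_r$. The cell intensity measure of such an overlay depends
only on those of its components. We may therefore let $O$ run through the cells of
$X_{s_r}$ instead. The multivariate Mecke formula for Poisson processes gives
\begin{equation}\label{eq:faces}
\int\EE\sum_{O\in X_s,\ O\cap L\ne\emptyset}f(L\cap\cl O)\,
\Lambda^{\otimes r}(\dint(h_1,\dots,h_r))
=r!\,s^{-r}\,\EE\sum_{q\text{ $k$-face of }X_s}f(q).
\end{equation}
Since $X_s\overset{D}{=}X_1/s$, the $V_j$-weighted intensity of the $k$-faces of
$X_s$ is proportional to $s^{d-j}$, and the typical weighted face is $Z/s$. The
birth times thus carry the weight $s_r^{d-j-r}=s_r^{k-j}$. Normalising proves
\eqref{eq:rep} and \eqref{eq:beta}.

\paragraph{The intensity of $\xi_{L,{\bf a}}$.}
We show that this intensity equals
\begin{equation}\label{eq:int}
k!\,\gamma(L)\,H_k({\bf a}),\qquad\text{where}\quad
H_k({\bf a})=\sum_{n_1+\dots+n_{r+1}=k}a_1^{n_1}\cdots a_{r+1}^{n_{r+1}} .
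\end{equation}
By transversality each point lies in exactly $k$ of the polytopes. We count the
points for which $n_i$ of them come from the $i$th copy, applying
\eqref{eq:multi} to every copy. The $k$ hyperplanes are then integrated with
respect to $\Lambda^{\otimes k}$. The tuples that meet $L$ in a single point $x$
of a given unit cube of $L$ have measure $k!\,\gamma(L)$.

Fix such a tuple. Almost surely $x$ lies on no hyperplane other than the inserted
ones. After $l-1$ insertions through $x$ into one copy, $x$ lies in the closure of
exactly $l$ cells. Near $x$, each of them is a cone that is invariant under
translations along the intersection of these $l-1$ hyperplanes. The next
hyperplane is not parallel to that intersection, so it meets all $l$ cells. Hence
the $i$th copy offers $n_i!$ choices of cells, while the ordered birth times
contribute $a_i^{n_i}/n_i!$. This proves \eqref{eq:int}.

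\paragraph{Proof of (a).}
Let $j=0$. By \eqref{eq:faces}, given its direction, $Z$ is the typical cell of
the section $X_1\cap L$. The cell intensity of a stationary Poisson hyperplane
tessellation equals its vertex intensity \cite[Section 10.3]{SW}. Hence
$\EE[\gamma(L)V_k(Z)]=1$. With $u_i=1-s_i$, formulas \eqref{eq:rep},
\eqref{eq:beta} and \eqref{eq:int} give
\[
\EE N_{k,0}=d\,(r-1)!\,k!\int_{0<u_r<\dots<u_1<1}
H_k(u_1,\dots,u_r,u_r)\,\dint u_1\cdots\dint u_r .
\]
For $0<x<1$ put $A=-\log(1-x)$ and substitute $v_i=-\log(1-xu_i)$. Then the last
integral is the coefficient of $x^k$ in
\[
\int_{0<u_r<\dots<u_1<1}\frac{\dint u_1\cdots\dint u_r}
{(1-xu_r)\prod_{i=1}^r(1-xu_i)}
=x^{-r}\int_0^A\mathrm e^{v}\frac{(A-v)^{r-1}}{(r-1)!}\,\dint v
=x^{-r}\sum_{i\ge r}\frac{A^i}{i!} .
\]
Since $A^i/i!=\sum_n\stir{n}{i}x^n/n!$, this coefficient is
$\frac1{d!}\sum_{i=r}^d\stir{d}{i}$. Finally,
$d\,(r-1)!\,k!/d!=\binom{d-1}{k}^{-1}$.

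\paragraph{Proof of (b).}
Let $N(s)$ be the right side of \eqref{eq:rep} conditioned on $\beta_r=s$, and let
${\bf 1}=(1,\dots,1)$. We first show that
\begin{equation}\label{eq:lln}
s^kN(s)\to\Theta\quad\text{in probability as }s\to0 .
\end{equation}
Condition on $Z$, placed so that the origin lies in its relative interior. By
\eqref{eq:int}, the process $\xi_{L,{\bf 1}}$ has intensity
$k!\binom dk\gamma(L)=\Theta/V_k(Z)$. It is a translation covariant function of
$r+1$ independent mixing random closed sets, so it is ergodic under translations
along $L$. The mean ergodic theorem for convex averaging sets
\cite[Section 12.2]{DVJ} gives $s^k\xi_{L,{\bf 1}}(Z/s)\to\Theta$ in $L^1$.
Moreover, $\xi_{L,{\bf a}}\le\xi_{L,{\bf 1}}$ and all $a_i\ge1-s$. By
\eqref{eq:int}, the non-negative difference $s^k(\xi_{L,{\bf 1}}(Z/s)-N(s))$ has
conditional mean at most $\Theta(1-(1-s)^k)$. This proves \eqref{eq:lln}.

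Next we show that
\begin{equation}\label{eq:mom}
\sup_{0<s\le1}\EE\big(s^kN(s)\big)^l<\infty\qquad\text{for every integer }l\ge1 .
\end{equation}
The number of cells in a window $W$ is dominated by a Yule process with rate
$\Lambda([W])$. Hence the number of points of $\xi_{L,{\bf 1}}$ in a unit cube of
$L$ has moments of all orders, uniformly in $L$ and in the cube. Cover $Z/s$ by at
most $(2+\diam Z/s)^k$ such cubes. Minkowski's inequality bounds the expectation
in \eqref{eq:mom} by a constant times $\EE(2+\diam Z)^{kl}$.

This last expectation is finite. Indeed, every $k$-face of $X_1$ has a vertex. By
the Poisson Mecke formula, the boundedly many $k$-faces at a typical vertex lie in
a copy of the zero cell of $X_1$. The diameter of the zero cell has moments of all
orders \cite{HS}, and $V_j$ is bounded by a constant times $\diam^j$. So
\eqref{eq:mom} holds.

Put $\alpha=d-j$. By \eqref{eq:beta}, $\beta_r$ has density $\alpha s^{\alpha-1}$
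on $(0,1)$. Substituting $s=vn^{-1/k}$ we obtain
\[
n^{\alpha/k}\,\PP(N_{k,j}>n)=\int_0^{n^{1/k}}\alpha v^{\alpha-1}\,
\PP\big(s^kN(s)>v^k\big)\Big|_{s=vn^{-1/k}}\,\dint v .
\]
By \eqref{eq:lln}, the probability tends to $\PP(\Theta>v^k)$ for almost every
$v$. By \eqref{eq:mom}, it is at most a constant times $\min\{1,v^{-kl}\}$. Choose
$l$ with $kl>\alpha$. Dominated convergence shows that the integral tends to the
finite limit $\EE\,\Theta^{\alpha/k}$. This limit is positive because $\Theta>0$
almost surely.\qed

\end{document}
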